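\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{Caro--Wei bounds for induced forests of small diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joret and Petit found all best possible lower bounds of the form $\sum_v f(d(v))$ on the order of an induced linear forest, and of an induced forest of caterpillars of maximum degree at most $k$. We prove that each of these bounds is met by a forest whose components have diameter at most $3$. For linear forests, paths on at most four vertices therefore suffice. The bound $\sum_v \frac{2}{d(v)+1}$ of Alon, Kahn, and Seymour also holds with diameter $3$.

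The value $3$ is optimal, and we find all best possible bounds for diameter $2$. For diameter $1$ we prove the bound $\sum_v\frac{2}{d(v)+2}$. More generally, every graph has an induced subgraph of maximum degree at most $k$ on at least $\sum_v\frac{k+1}{d(v)+k+1}$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple unless stated otherwise. We write $d_G(v)$, or $d(v)$, for the degree of $v$, and call $v$ a \emph{leaf} if $d(v)=1$. Two classical theorems find large sparse induced subgraphs from the degrees alone.

\begin{theorem}[Caro~\cite{Caro}, Wei~\cite{Wei}]\label{thm:CW}
The independence number of a graph $G$ is at least $\sum_{v}\frac1{d(v)+1}$.
\end{theorem}

\begin{theorem}[Alon, Kahn, and Seymour~\cite{AKS}]\label{thm:AKS}
If $G$ has no isolated vertex, then some induced forest of $G$ has at least $\sum_{v}\frac2{d(v)+1}$ vertices.
\end{theorem}

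How simple can this forest be made? Akbari et al.~\cite{Akbari} conjectured that it can be a union of paths when $G$ has minimum degree at least $2$. Joret and Petit~\cite{JP} proved this, and showed that caterpillars suffice in general. They also described the trade-off between leaves and vertices of large degree, as follows.

For $f:\mathbb N\to[0,1]$, put $f(G)=\sum_v f(d(v))$. Call $f$ a \emph{lower bound} for a class $\mathcal C$ if every graph $G$ has an induced subgraph in $\mathcal C$ with at least $f(G)$ vertices. A lower bound is \emph{extremal} if no other lower bound dominates it pointwise. For $k\ge2$ and $0\le\eps\le\frac2{(k+1)(k+2)}$, let
\[
f_{k,\eps}(d)=\begin{cases}1&\text{if }d=0,\\ 1-\eps&\text{if }d=1,\\ \frac2{d+1}&\text{if }2\le d\le k,\\ \min\{(k+1)\eps,\frac2{d+1}\}&\text{if }d\ge k+1.\end{cases}
\]

\begin{theorem}[Joret and Petit~\cite{JP}]\label{thm:JP}
The extremal lower bounds for forests of caterpillars of maximum degree at most $k$ are the functions $f_{k,\eps}$, and every lower bound is dominated by one of them.
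\end{theorem}

The case $k=2$, that of linear forests, is the main theorem of~\cite{JP}. We know of no later improvement. The functions $f_{k,\eps}$ cannot be increased, but Theorem~\ref{thm:JP} allows arbitrarily long components. Our main result replaces them by the shortest possible ones. Let $\FF_{k,D}$ be the class of forests of maximum degree at most $k$ whose components have diameter at most $D$. Trees of diameter at most $3$ will be called \emph{double stars}.

\begin{theorem}\label{thm:main}
For every $k\ge2$, each function $f_{k,\eps}$ is a lower bound for $\FF_{k,3}$. For every $D\ge3$, these functions are exactly the extremal lower bounds for $\FF_{k,D}$, and they dominate all lower bounds for this class.
\end{theorem}

Thus the components can be taken to have at most $2k$ vertices. The $5$-cycle shows that no $f_{k,\eps}$ is a lower bound for $\FF_{k,2}$. Taking $k=2$ gives the following.

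\begin{corollary}
For $0\le\eps\le\frac16$, every graph $G$ has an induced linear forest on at least $f_{2,\eps}(G)$ vertices in which each path has at most four vertices. In particular, the conjecture of Akbari et al.\ holds with such paths. In neither statement can four be replaced by three.
\end{corollary}

For $k\geq3$, we derive Theorem~\ref{thm:main} from a strengthening of Theorem~\ref{thm:AKS}.

\begin{theorem}\label{thm:ds}
If $G$ has no isolated vertex, then some induced forest of double stars in $G$ has at least $\sum_v\frac2{d(v)+1}$ vertices.
\end{theorem}

No double star can be dispensed with. Indeed, attach $\ell$ leaves to each vertex of $K_n$, where $n>\ell$. The sum then exceeds $n\ell+1$, so the forest must contain two clique vertices and all their leaves.

Next we settle diameter $2$. For $k\ge2$ and $0\le\eps\le\frac16$, let
\[
g_{k,\eps}(d)=\begin{cases}1&\text{if }d=0,\\1-\eps&\text{if }d=1,\\ \min\{\frac35,\frac12+\eps\}&\text{if }d=2,\\ \min\{\frac2{d+1},\frac1d+\eps\}&\text{if }3\le d\le k,\\ \min\{\frac2{d+1},\frac1d+\eps,(k+1)\eps\}&\text{if }d\ge k+1.\end{cases}
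\]

\begin{theorem}\label{thm:stars}
For every $k\ge2$, the functions $g_{k,\eps}$ are exactly the extremal lower bounds for $\FF_{k,2}$, and they dominate all lower bounds for this class.
\end{theorem}

The analogue for stars of unbounded degree is proved in~\cite{JP}.

Diameter $1$ means maximum degree at most $1$, so it belongs to the study of $k$-independent sets. For induced subgraphs of maximum degree at most $k$, Caro and Tuza~\cite{CT} proved a lower bound that equals $\frac{k+2}{2(d+1)}$ for $d\ge k+1$; see~\cite{FHH} for later work on degree sequences. Improving on Caro and Hansberg~\cite{CH}, Kogan~\cite{Kogan} obtained $\frac{(k+1)n}{\bar d+k+1}$ vertices in graphs of order $n$ and average degree $\bar d$. We prove the degree-sequence form of Kogan's theorem.

\begin{theorem}\label{thm:kind}
For $k\ge0$, every graph has an induced subgraph of maximum degree at most $k$ with at least $\sum_v\frac{k+1}{d(v)+k+1}$ vertices.
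\end{theorem}

This implies Kogan's bound by convexity. For $k\ge1$, the summand exceeds that of Caro and Tuza exactly when $d(v)>k+1$. For $k=1$ and even $d$, the value $\frac2{d+2}$ is optimal, as $K_{d+2}$ minus a perfect matching shows~\cite{CH}. We do not determine all extremal lower bounds for diameter $1$. Apart from Theorem~\ref{thm:CW}, which covers diameter $0$, and this open case, the results above describe the lower bounds for every class $\FF_{k,D}$.

Theorems~\ref{thm:kind} and~\ref{thm:ds} are proved in Sections~\ref{sec:kind} and~\ref{sec:ds}. Both proofs first regularize the graph by a quadratic program in the manner of Motzkin and Straus~\cite{MS}, and then use local search. Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to two lemmas, which are proved in Section~\ref{sec:lemmas}. Section~\ref{sec:stars} treats stars. The last three sections use the framework of~\cite{JP}: remove the leaves, classify the other vertices by their numbers of leaves, and study a vertex of least gain. The extremal examples also come from~\cite{JP}.

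\section{Induced subgraphs of bounded degree}\label{sec:kind}

We begin with the shortest proof, which is a model for the next section.

\begin{proof}[Proof of Theorem~\ref{thm:kind}]
For nonnegative vectors $y$ indexed by $V(G)$, let
\[
Q(y)=\sum_v(2y_v-y_v^2)-\frac2{k+1}\sum_{uv\in E(G)}y_uy_v .
\]
As $2y_uy_v\le y_u^2+y_v^2$, the choice $y_v=\frac{k+1}{d(v)+k+1}$ gives $Q(y)\ge\sum_v\frac{k+1}{d(v)+k+1}$. Now let $y$ maximize $Q$, and let $H$ be the subgraph induced by its support. Differentiation gives
\[
y_u+\frac1{k+1}\sum_{v\in N_H(u)}y_v=1\qquad(u\in V(H)),
\]
and hence $Q(y)=\sum_vy_v$.

Following Favaron~\cite{Favaron}, choose $S\subseteq V(H)$ to maximize $(k+\frac12)|S|-|E(H[S])|$. Vertices of $S$ have at most $k$ neighbors in $S$, and the other vertices of $H$ have at least $k+1$. Summing the displayed equation over $u\in S$ yields
\[
|S|=\sum_{v\in V(H)}y_v\Big(\mathbf 1_S(v)+\frac{|N_H(v)\cap S|}{k+1}\Big)\ge\sum_vy_v=Q(y).\qedhere
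\]
\end{proof}

\section{Forests of double stars}\label{sec:ds}

The quadratic form that corresponds to $\frac2{d+1}$ gives the value $2$ to a single vertex, so it cannot be used directly. We correct it by penalizing vertices that are heavier than all their neighbors.

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
Fix $0<\eta<1$. For a nonnegative vector $y$, put $m_v=\max_{u\in N(v)}y_u$ and $\pi_v=\max\{y_v-m_v,0\}$, and let
\[
Q(y)=\sum_v\Big(2y_v-\frac{1-\eta}2y_v^2-\frac12\pi_v^2\Big)-\sum_{uv\in E(G)}y_uy_v .
\]
An edge has at most one heavier end, so $\sum_v\pi_v^2\le\sum_{uv\in E(G)}(y_u-y_v)^2$. Thus $Q(y)\ge\sum_v(2y_v-\frac{d(v)+1}2y_v^2)$, and therefore $\max Q\ge\sum_v\frac2{d(v)+1}$. We will find an induced forest of double stars with at least $(1-\frac\eta2)\max Q$ vertices. The theorem follows by letting $\eta\to0$.

Let $y$ maximize $Q$, and let $H$ be the subgraph induced by its support. An isolated vertex of $H$ contributes $\frac2{2-\eta}$ to $Q(y)$ and can be added to any forest in $H$. We may therefore set these vertices aside, and restrict $H$, $y$, and $Q$ to the others. Order $V(H)$ by nondecreasing \emph{weight} $y_v$.

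Call $v$ \emph{top} if $y_v\ge m_v$, and a \emph{peak} if $y_v>m_v$. For each top vertex, pick the edge to its last neighbor in the order. Let $M$ be a minimal subset of these edges that covers all top vertices. By minimality, every edge of $M$ has a top end of $M$-degree $1$. No top vertex is adjacent to a peak, so each peak lies in exactly one edge of $M$. All other edges of $M$ join vertices of equal weight.

For $N\subseteq E(H)$, define
\[
Q_N(z)=\sum_v\Big(2z_v-\frac{1-\eta}2z_v^2\Big)-\sum_{uv\in E(H)}z_uz_v-\frac12\sum_{uv\in N}(z_u-z_v)^2
=2\sum_vz_v-\frac12z^{\mathsf T}\Lambda_Nz .
\]
The matrix $\Lambda_N$ has diagonal entries $1-\eta+d_N(v)$, entries $1$ at the edges of $H$ outside $N$, and zeros elsewhere. Near $y$, only top vertices can have a positive penalty, and $\pi_v(z)\le\max\{z_v-z_u,0\}$ for every neighbor $u$ of $v$. Hence $Q\ge Q_M$ near $y$, with equality at $y$. So $y$ is a local maximum of $Q_M$, which gives
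\begin{equation}\label{eq:stat}
\Lambda_My=2\cdot\mathbf 1\qquad\text{and}\qquad Q(y)=\sum_vy_v .
\end{equation}

\begin{claim}\label{cl:normal}
$M$ covers $V(H)$. If the ends of an edge of $M$ have equal weight, then both are top and both have $M$-degree $1$.
\end{claim}

\begin{proof}
Otherwise one of the following occurs. In (b) and (c), $xp\in M$ is an edge with $y_x=y_p$ such that $x$ is top and $d_M(x)=1$.
\begin{itemize}
\item[(a)] Some vertex $w$ is uncovered, and hence not top. Put $N=M$.
\item[(b)] $d_M(p)\ge2$. Put $w=x$ and $N=M\setminus\{xp\}$.
\item[(c)] $d_M(p)=1$ and $p$ is not top. Put $w=p$ and $N=M\setminus\{xp\}$.
\end{itemize}
In each case $d_N(w)=0$, $Q_N(y)=Q(y)$, and $\Lambda_Ny=2\cdot\mathbf 1$. Let $y'$ agree with $y$ on the neighbors of $w$ and vanish elsewhere. Its total weight is $Y=2-(1-\eta)y_w>2-y_w$. Since $\Lambda_N$ is nonnegative, $(\Lambda_Ny')_u\le2-y_w$ for each neighbor $u$ of $w$. The vector $z=\mathbf 1_{\{w\}}-y'/Y$ therefore satisfies
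\[
z^{\mathsf T}\Lambda_Nz\le(1-\eta)-2+\frac{2-y_w}{Y}<0 .
\]
It follows that $Q_N(y+sz)>Q(y)$ for all $s\ne0$.

Take $|s|$ small, with $s<0$ in case (b) and $s>0$ in case (c). In these two cases $x$ becomes lighter than $p$, so its penalty is zero. Every other top vertex is covered by $N$. Thus $Q(y+sz)\ge Q_N(y+sz)>Q(y)$, a contradiction.
\end{proof}

By Claim~\ref{cl:normal}, each component of $M$ is either a \emph{pair} of top vertices of equal weight, or a star whose leaves are peaks. The \emph{center} of such a star is not top, and is the last neighbor of each of its peaks. In particular,
\begin{equation}\label{eq:nonpeak}
\text{if $v$ is not a peak, each $M$-neighbor of $v$ is top, has $M$-degree $1$, and has weight $\ge y_v$.}
\end{equation}

Put $R=E(H)\setminus M$. For $S\subseteq V(H)$, let $n(v)$ be the number of $R$-neighbors of $v$ in $S$. Call $v\in S$ \emph{busy} if $n(v)\ge1$. A partition $S=K\cup L$ is \emph{admissible} if
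\begin{itemize}
\item $H[K]$ has maximum degree at most $1$;
\item each vertex of $L$ has at most one neighbor in $S$, and that neighbor lies in $K$;
\item each vertex of $L$ is a peak, or has $M$-degree $1$ and is not busy.
\end{itemize}
Then $H[S]$ is a forest of double stars. Removing vertices preserves admissibility.

Write $e(K)=|E(H[K])|$. Choose $S$ and an admissible partition to maximize first $|S|-e(K)$, then $|S|$, and then the sum of the positions of the vertices of $S$ in our order. Among admissible partitions, we have:
\begin{itemize}
\item[(O1)] $|S|$ cannot be increased by $1$ while $e(K)$ increases by at most $1$.
\item[(O2)] If $u\in S$ can be replaced by $v$ without increasing $e(K)$, then $e(K)$ is unchanged and $v$ precedes $u$.
\end{itemize}

Put $t_v=(1+d_M(v))\mathbf 1_S(v)+n(v)-2$. By~\eqref{eq:stat},
\[
2|S|=\sum_{u\in S}(\Lambda_My)_u\ge\sum_vy_v(t_v+2-\eta).
\]
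It remains to prove that $\sum_vy_vt_v\ge0$. For $v\in S$ we have $t_v\ge0$, and $t_v\ge1$ if $v$ is busy or $d_M(v)\ge2$. So the negative terms come from the vertices $v\notin S$ with $n(v)\le1$, which we call \emph{needy}.

\begin{claim}
No peak is needy.
\end{claim}

\begin{proof}
Let $v$ be a needy peak with center $p$. If $p\in L$, then $p$ is isolated in $H[S]$, and we move it to $K$. Remove the $R$-neighbor of $v$ in $S$, if there is one, and add $v$ to $L$. Since $v$ comes after all its neighbors, this contradicts (O1) or (O2).
\end{proof}

Let $v$ be needy. By~\eqref{eq:nonpeak}, its non-busy $M$-neighbors in $S$ are isolated in $H[S]$. To \emph{insert} $v$ is to add it to $K$ and put these neighbors in $L$. Call $v$ \emph{free} if it has no busy $M$-neighbor.

\begin{claim}\label{cl:notfree}
A needy vertex $v$ that is not free has at least $2-n(v)$ busy $M$-neighbors.
\end{claim}

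\begin{proof}
Otherwise $n(v)=0$ and $v$ has exactly one busy $M$-neighbor $w$. If $vw$ is a pair, then $w\in K$ and we can add $v$ to $L$, contrary to (O1). So $w$ is a peak with center $v$. The neighbors of $w$ in $S$ are busy and are not peaks, so they lie in $K$. Hence there is exactly one, say $u$. Remove $u$, put $w$ in $L$, and insert $v$. This contradicts (O2), because $v$ is the last neighbor of $w$.
\end{proof}

\begin{claim}\label{cl:free}
A free needy vertex $v$ has exactly one $R$-neighbor $u$ in $S$. Moreover $u\in L$, and $u$ has a neighbor $w\in K$ with $t_w\ge1$ and $y_w\ge y_v$.
\end{claim}

\begin{proof}
If $n(v)=0$, inserting $v$ contradicts (O1). So $u$ exists. Suppose $u\in K$. If $u$ has no neighbor in $K$, inserting $v$ contradicts (O1). If it has one, removing $u$ and inserting $v$ contradicts (O2).

Thus $u\in L$ in every optimal partition of $S$. In particular $u$ is not isolated in $H[S]$, so it has a neighbor $w\in K$. If $t_w=0$, then $d_M(w)=1$ and $w$ is not busy. Then $uw$ is a component of $H[S]$, and we could exchange $u$ and $w$ between $L$ and $K$. So $t_w\ge1$.

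If $u$ is a peak, remove $w$ and insert $v$, keeping $u$ in $L$. Then (O2) gives $y_v\le y_w$. If $u$ is not a peak, then $uw\in M$, so $y_u\le y_w$ by~\eqref{eq:nonpeak}. Removing $u$ and inserting $v$ shows that $y_v\le y_u$.
\end{proof}

Charge a needy vertex that is not free to each of its busy $M$-neighbors. Charge a free needy vertex to the vertex $w$ of Claim~\ref{cl:free}. Each needy $v$ is charged to at least $-t_v$ vertices $w$, all with $t_w\ge1$ and $y_w\ge y_v$. The next claim therefore gives $\sum_vy_vt_v\ge0$.

\begin{claim}
No vertex $w$ is charged twice.
\end{claim}

\begin{proof}
Suppose that $w$ is charged by a vertex that is not free. Then $w$ is top, and its only $M$-neighbor is outside $S$. So $w$ has no neighbor in $L$ and receives no other charge.

Suppose that $w$ is charged by free vertices $v_1\neq v_2$, through $u_1,u_2\in L$. If $u_1=u_2$, remove this vertex. Otherwise both $u_1$ and $u_2$ are peaks, and we remove $w$. (If $u_1$ were not a peak, then by~\eqref{eq:nonpeak} $w$ would be top with sole $M$-neighbor $u_1$, so $u_2$ could not lie in $L$.) Now insert $v_1$ and $v_2$. The neighbors of $v_i$ in the original set $S$ are $u_i$ and isolated $M$-neighbors of $M$-degree $1$. Hence the new partition is admissible, and $v_1v_2$ is the only possible new edge in $K$. This contradicts (O1).
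\end{proof}

This proves the theorem.
\end{proof}

\section{Double stars of bounded degree}\label{sec:main}

A \emph{$k$-loaded graph} is a graph $G$ with a map $\ell:V(G)\to\{0,\dots,k\}$. A set $S\subseteq V(G)$ is \emph{$D$-valid} if attaching $\ell(v)$ new leaves to each vertex $v$ of $G[S]$ produces a member of $\FF_{k,D}$. Let $A$ be the set of vertices with $\ell=0$, let $C$ be the set with $\ell=k$, and let $B$ be the rest. We write $A_d,B_d,C_d$ for their subsets of vertices of degree $d$.

Each of our lemmas assigns weights $w(v)$, with sum $w(G)$. In all of them,
\begin{equation}\label{eq:C}
w(v)=1\ \text{ for }v\in C_0,\qquad w(v)=\frac2{(k+1)(d+k+1)}\ \text{ for }v\in C_d,\ d\ge1 .
\end{equation}

\begin{lemma}\label{lem:k3}
Let $k\ge3$, and let $G$ be $k$-loaded. Give weight $1$ to $A_0$ and weight $\frac56$ to $A_1$. Give every other vertex of $A\cup B$, of degree $d$ and load $\ell$, the weight
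\[
\frac2{d+\ell+1}\ \text{ if }d+\ell\le k,\qquad\frac{2(k+1-\ell)}{(k+1)(d+1)}\ \text{ if }d+\ell\ge k.
\]
Then $G$ has a $3$-valid set of size at least $w(G)$.
\end{lemma}

For $k=2$ an exceptional graph appears. A \emph{square} is an induced $4$-cycle whose vertices lie alternately in $A$ and $B$. Let $q(G)$ be the number of components of $G$ that are squares.

\begin{lemma}\label{lem:k2}
Let $G$ be $2$-loaded, and let $T\subseteq A$ be a set of vertices of degree at most $2$ with no neighbor in $B$. Define $18w(v)$ on $A\cup B$ by the following table.
\[
\begin{array}{c|cccc}
&d=0&d=1&d=2&d\ge3\\\hline
A&18&14&11\ (12\text{ in }T)&36/(d+1)\\
B&18&12&8&24/(d+1)
\end{array}
\]
Then $G$ has a $3$-valid set of size at least $w(G)-q(G)/9$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemmas~\ref{lem:k3} and~\ref{lem:k2}]
Let $f=f_{k,\eps}$, which is nonincreasing. Suppose that $f$ is not a lower bound for $\FF_{k,3}$, and take a smallest counterexample $G$. It is connected and has at least three vertices. No vertex is adjacent to $k+1$ leaves, since deleting such a vertex would not decrease $f(G)$.

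Let $L$ be the set of leaves. Load $G'=G-L$ by letting $\ell(v)$ count the neighbors of $v$ in $L$. Put $h(v)=f(d_G(v))-\eps\ell(v)$, so that $f(G)=|L|+\sum_{v\in V(G')}h(v)$. A $3$-valid set of size at least $\sum h(v)$ would, together with $L$, give a contradiction. We always have $h(v)\le\frac2{d_G(v)+1}$. If $d_G(v)\ge k+1$, then $\eps\ge f(d_G(v))/(k+1)$, and so
\begin{equation}\label{eq:h}
h(v)\le\frac{2(k+1-\ell(v))}{(k+1)(d_G(v)+1)} .
\end{equation}
Also, vertices of $A$ have degree at least $2$ in $G'$. For $k\ge3$ these facts give $h\le w$, and Lemma~\ref{lem:k3} applies.

Let $k=2$, and let $T$ consist of the vertices of $A_2$ with no neighbor in $B$. Now $h\le w$, except that $h=w+\frac1{18}$ on $A_2\setminus T$. Consider a vertex $v\in B$ with $j\ge1$ neighbors in $A_2$.

Suppose that $d_G(v)=2$. Then $v$, its leaf, and its neighbor in $A_2$ induce a path. This path has a single outside neighbor, which is not a leaf. The four vertices contribute at most $3$ to $f(G)$. Deleting them and adding the path to a forest of the remaining graph gives a contradiction.

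So $d_G(v)\ge3$. Since deleting $v$ must decrease $f(G)$, we have $f(d_G(v))>\eps+j(\frac13-\eps)$. This forces $j=1$ and $d_G(v)\le4$. With $d=d_{G'}(v)\le3$, inequality~\eqref{eq:h} gives
\[
w(v)-h(v)\ge\frac4{3(d+1)}-\frac4{3(d+2)}\ge\frac1{15}.
\]
Hence $\sum h(v)\le w(G')$. As $j=1$, the graph $G'$ contains no square component, and Lemma~\ref{lem:k2} gives the contradiction.

Thus $f_{k,\eps}$ is a lower bound for $\FF_{k,D}$ for all $D\ge3$. Let $\varphi$ be any lower bound for this class, and put $\eps=1-\varphi(1)$. Cliques give $\varphi(d)\le\frac2{d+1}$. The graph obtained from $K_n$ by attaching $k+1$ leaves to each vertex has no induced subgraph of maximum degree at most $k$ on more than $(k+1)n$ vertices. So $\varphi(n+k)\le(k+1)\eps$ for $n\ge1$. Therefore $\varphi\le f_{k,\eps'}$, where $\eps'=\min\{\eps,\frac2{(k+1)(k+2)}\}$. Finally, $f_{k,\eps}(1)$ strictly decreases with $\eps$ and $f_{k,\eps}(k+1)$ strictly increases. The functions are thus pairwise incomparable, so all are extremal.
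\end{proof}

\section{Proofs of the two lemmas}\label{sec:lemmas}

The \emph{gain} $\gamma(v)$ of a non-isolated vertex is the increase of its weight when its degree drops by one. All gains below are positive. A vertex $v\notin C$ is \emph{regular} if $w(v)=d(v)\gamma(v)$ and $w(v)\le\frac2{d(v)+1}$. Each of our weight systems has a threshold $\theta\ge\frac2{(k+2)(k+3)}$ with the following properties.
\begin{itemize}
\item[(W1)] All weights are at most $1$, and non-isolated vertices have weight at most $\frac56$.
\item[(W2)] $\min\{\gamma(v),\theta\}$ does not decrease when the degree of $v$ drops.
\item[(W3)] Every vertex outside $C$ with gain less than $\theta$ is regular.
\end{itemize}

Consider a smallest loaded graph $G$ with no valid set of size at least $w(G)$. It is connected and has at least two vertices. If $Z\ne\varnothing$ contains a valid set $S$ and all neighbors of $S$, then
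\begin{equation}\label{eq:red}
|S|<w(G)-w(G-Z),
\end{equation}
since otherwise we could add $S$ to a valid set of $G-Z$. We refer to this as \emph{taking $S$ and discarding $Z$}. Discarding a single vertex gives
\begin{equation}\label{eq:del}
w(v)>\sum_{u\in N(v)}\gamma(u).
\end{equation}

\begin{lemma}\label{lem:gain}
In such a counterexample, $C$ is empty, all gains are at least $\theta$, and every regular vertex has gain greater than $\theta$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the least gain. We use four reductions.

(R1) If $v\in C_1$, take $v$ and discard $N[v]$, which has weight at most $\frac16+\frac56$. This contradicts~\eqref{eq:red}.

(R2) If $v$ is regular and $\gamma(v)=\gamma\le\theta$, discard $v$. This contradicts~\eqref{eq:del}.

Vertices of $C$ of degree at least $2$ have gain less than $\theta$. By (W3), it remains to exclude a vertex $v\in C_d$ with $d\ge2$ and $\gamma(v)=\gamma$. Put $n=d+k$, so that
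\[
\gamma=\frac2{(k+1)n(n+1)}\qquad\text{and}\qquad w(v)=n\gamma .
\]

(R3) If $\sum_{u\in N(v)}\gamma(u)\ge n\gamma$, discard $v$.

(R4) Otherwise $\sum_{u\in N(v)}(\gamma(u)-\gamma)<k\gamma$, and we take $v$ and discard $N[v]$. Each neighbor $u$ has $\gamma(u)<(k+1)\gamma\le\theta$, so it is regular or lies in $C$. Write $w(u)=\mu_u\gamma(u)$. If $u\in C$, then $\mu_u=d(u)+k\le n$. If $u$ is regular, then $\mu_u=d(u)$, and $\gamma(u)\ge\gamma$ gives $\mu_u(\mu_u+1)\le(k+1)n(n+1)$. In both cases $\mu_u\le(k+2)n/2$.

At least $d(u)-d$ edges leave $N[v]$ from $u$. By (W2), each edge leaving $N[v]$ adds at least $\gamma$ to the weight of the remaining graph. Hence
\begin{align*}
w(G)-w(G-N[v])&\le n\gamma+\sum_{u\in N(v)}\big(\mu_u\gamma(u)-(d(u)-d)\gamma\big)\\
&\le n\gamma+\sum_{u\in N(v)}\big(\mu_u(\gamma(u)-\gamma)+n\gamma\big)\\
&\le\Big(d+1+\frac{k(k+2)}2\Big)n\gamma\le1 .
\end{align*}
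The last inequality is equivalent to $(k-1)d\ge1$. This contradicts~\eqref{eq:red}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:k3}]
Put $\theta=\frac2{k(k+1)}$. Call $v\notin C$ \emph{big} if $d(v)+\ell(v)>k$, and put $r(v)=k+1-\ell(v)\geq2$. A big vertex of degree $d$ is regular, with gain $\frac{rk}{d(d+1)}\theta$. The other vertices outside $C$ have gain at least $\theta$. So (W1)--(W3) hold.

Let $G$ be a smallest counterexample. By Lemma~\ref{lem:gain}, $C=\varnothing$ and every big vertex satisfies $r\le d$ and $d(d+1)<rk$. It follows that either $d\le k-3$, or $d=r=k-2$ and $k\ge4$. Vertices of $A_d$ with $d\ge k$ are regular with gain at most $\theta$, so all vertices of $A$ have degree at most $k-1$. In particular, all big vertices lie in $B$.

We now mark some vertices of $A$, so that each big vertex $v$ has at most $r(v)-2$ unmarked neighbors in $A$.

If $d=r=k-2$, nothing needs to be marked. Indeed, as $k\geq4$, the vertices of $A$ have gain at least $\frac{k+1}{k-1}\theta$. If $v$ had $k-3$ neighbors in $A$, then
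\[
\sum_{u\in N(v)}\gamma(u)\ge\frac{(k-3)(k+1)}{k-1}\theta+\theta\ge\frac{k(k-2)}{k-1}\theta=w(v),
\]
contrary to~\eqref{eq:del}. Note that $w(v)\le\frac2k=\frac2{d+2}$ in this case.

If $d\le k-3$, choose $d-r+2$ neighbors of $v$ of least gain, and mark those in $A$. By~\eqref{eq:del}, the weight of $v$ plus the gains of the chosen neighbors is at most
\begin{equation}\label{eq:pay}
\Big(1+\frac{d-r+2}d\Big)w(v)=\frac{2r(2d+2-r)}{(k+1)d(d+1)}\le\frac{2(d+1)}{(k+1)d}\le\frac2{d+2}.
\end{equation}
The last step uses $2\le d\le k-3$.

Form $H$ by attaching one new leaf to each vertex that is marked or lies in $B$. Let $F$ be the forest of double stars that Theorem~\ref{thm:ds} finds in $H$. We may assume that $F$ contains all new leaves, since a missing leaf can be added after removing its neighbor. Put $S=V(F)\cap V(G)$. Then
\[
|S|\ge\sum_{v\text{ marked or in }B}\frac2{d(v)+2}+\sum_{\text{other }v}\frac2{d(v)+1}.
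\]
A marked vertex $u$ satisfies $w(u)-\frac2{d(u)+2}\le\gamma(u)$, and~\eqref{eq:pay} covers these losses. Every other vertex contributes at least its weight. Hence $|S|\ge w(G)$.

Attaching $\ell(v)$ leaves to each $v\in S$ creates no path on five vertices, as $F$ has none. For the same reason, a big vertex $v\in S$ has at most one neighbor in $S$ that is marked or lies in $B$. Its degree is then at most $\ell(v)+(r(v)-2)+1=k$. The other vertices satisfy $d(v)+\ell(v)\le k$. So $S$ is $3$-valid, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:k2}]
In this proof all weights, gains, and sizes are multiplied by $18$. Thus a selected vertex is worth $18$, and the desired bound is $\Phi(G)=w(G)-2q(G)$. The gains are as follows.
\[
\begin{array}{c|ccccc}
&d=1&d=2&d=3&d=4&d=5\\\hline
A&4&3\ (2\text{ in }T)&2&9/5&6/5\\
B&6&4&2&6/5&4/5
\end{array}
\]
The vertices of $A_d$ for $d\ge4$ and of $B_d$ for $d\ge2$ are regular. Properties (W1)--(W3) hold with $\theta=2$ in these units. Any two vertices of $A\cup B$ form a valid set. So do induced paths of the types $AAA$, $AAB$, and $AAAA$.

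Let $G$ be a smallest counterexample. It is connected. It is not a square, since a square has $\Phi=38-2=36$. Inequality~\eqref{eq:red} now holds with $\Phi(G-Z)$ in place of $w(G-Z)$. Each square component of $G-Z$ contains a vertex that has gained at least $2$. Consequently, every reduction that does not rely on gains remains correct.

\begin{claim}\label{cl:square}
Every square in $G$ has at least three vertices with neighbors outside it.
\end{claim}

\begin{proof}
If it has one or two such vertices, its weight is at most $36$. Take two of its other vertices and discard the square.
\end{proof}

\begin{claim}\label{cl:gain2}
The conclusion of Lemma~\ref{lem:gain} holds for $G$.
\end{claim}

\begin{proof}
We check (R1)--(R4) when square components are created. By Claim~\ref{cl:square}, at least three vertices of such a component have lost neighbors. Each of them gains $2$ on losing the last one.

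Reduction (R1) uses no gains. In (R3), a square component gains at least $6-2>w(v)$ even after its penalty. Reductions (R2) and (R4) count only $\gamma$ for each lost edge. If $\gamma\le\frac43$, the unused gain $3(2-\gamma)$ covers the penalty.

This leaves (R2) with $v\in A_4\cup B_3$, where $G-v$ has a square component $P$. Then $v$ has at least three neighbors in $P$, so $P$ has weight at most $32$ in $G$, and $v$ has at most one other neighbor. Discard $P\cup N[v]$, which has weight at most $32+\frac{36}5+14<54$. If $v$ is not adjacent to some vertex of $P$, take that vertex, its opposite in $P$, and $v$. Otherwise $v\in A_4$, and we take $v$ and the two vertices of $P\cap A$. Either way we take three vertices, a contradiction.
\end{proof}

By Claim~\ref{cl:gain2}, all vertices lie in $A_1\cup A_2\cup A_3\cup B_1\cup B_2$, and every lost edge yields a gain of at least $2$. By Claim~\ref{cl:square}, $G$ contains no square, so $\Phi=w$ on all induced subgraphs.

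Let $X$ be a maximal independent subset of $A_3$. The components of $G-X$ are paths and cycles. Move the weight $9$ of each vertex of $X$ to its three neighbors in equal parts. The new weight of a vertex of degree $0$, $1$, $2$ in $G-X$ is at most $18$, $15$, $12$ respectively in $A$, and at most $18$, $12$, $8$ respectively in $B$. It suffices to find, in each component, a valid set that is worth at least the new weight of the component.

Consider a component with $n\ge2$ vertices, $b$ of them in $B$. Omitting every third vertex from a path on $m$ vertices leaves a valid set of size $\lceil2m/3\rceil$.

\textbf{Case 1: the component is a cycle.} Its weight is at most $12n-4b$. Omitting one vertex and using the remaining path gives $\lfloor2n/3\rfloor$ vertices. This suffices except in two situations.
\begin{itemize}
\item $n\equiv1\pmod3$ and $b\le2$. As the cycle is not a square, it has two consecutive vertices in $A$, and hence a valid subpath on three vertices.
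\item $n\equiv2\pmod3$ and $b\le1$. Then it has a subpath of type $AAAA$.
\end{itemize}
In both situations, take this subpath, omit its neighbors, and use the remaining path. This gives $\lceil2n/3\rceil$ vertices.

\textbf{Case 2: the component is a path.} Its weight is at most $12n+6-3b$. So $\lceil2n/3\rceil$ vertices suffice unless $3\mid n$ and $b\le1$. In that situation, if the three vertices at one end form a valid set, we take them, omit the next vertex, and obtain $2n/3+1$ vertices in all.

The only path left is $xvy$ with $x,y\in A$ and $v\in B_2$, of new weight greater than $36$. Since $x,y\notin T$, each of them has new weight at most $14$ unless it lies in $A_3$. So we may assume that $x\in A_3$. Each possibility for $y$ contradicts~\eqref{eq:red}.
\begin{itemize}
\item If $y\in A_1$, take $v,y$ and discard $x,v,y$, of weight $31$.
\item If $y\in A_2$, let $z\in X$ be its other neighbor. Take $v,y$ and discard $x,v,y,z$. Their weight is $37$, and some neighbor of $x$ outside this set gains at least $2$.
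\item If $y\in A_3$, take $v$ and discard $x,v,y$. Their weight is $26$, and the four edges leaving this set give back at least $8$.\qedhere
\end{itemize}
\end{proof}

\section{Forests of stars}\label{sec:stars}

Theorem~\ref{thm:stars} follows for all $k$ from one lemma on $2$-loaded graphs. In such a graph, a set is $2$-valid if each component it induces is a single vertex or a path of type $AA$, $AB$, or $AAA$.

\begin{lemma}\label{lem:stars}
Let $G$ be $2$-loaded. Give weights $1,\frac56,\frac35$ to $A_0,A_1,A_2$ respectively, weight $\frac2{d+1}$ to $A_d$ for $d\ge3$, and weight $\frac1{d+1}$ to $B_d$. Use~\eqref{eq:C} on $C$. Then $G$ has a $2$-valid set of size at least $w(G)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stars} from Lemma~\ref{lem:stars}]
The function $g=g_{k,\eps}$ is nonincreasing. Suppose that it is not a lower bound. As in Section~\ref{sec:main}, a smallest counterexample $G$ is connected, has at least three vertices, and has no vertex adjacent to more than $k$ leaves. Define $L$, $G'$, $\ell$, and $h(v)=g(d_G(v))-\eps\ell(v)$ as before.

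Make $G'$ a $2$-loaded graph by putting $v$ in $A$ if $\ell(v)=0$, in $C$ if $\ell(v)=k$, and in $B$ otherwise. Then $h\le w$. This is immediate on $A$ and $C_0$. On $B$ it follows from $g(d)\le\frac1d+\eps$, and on the rest of $C$ from~\eqref{eq:h}, which also holds for $g$. A $2$-valid set together with $L$ induces a member of $\FF_{k,2}$, so Lemma~\ref{lem:stars} gives a contradiction.

Now let $\varphi$ be a lower bound for $\FF_{k,2}$, and put $\eps=1-\varphi(1)$. The two upper bounds on $\varphi$ from Section~\ref{sec:main} still apply. The $5$-cycle gives $\varphi(2)\le\frac35$. If one leaf is attached to each vertex of $K_d$, an induced forest of stars has at most $d+1$ vertices, so $\varphi(d)\le\frac1d+\eps$ for $d\ge2$. Hence $\varphi\le g_{k,\min\{\eps,1/6\}}$. The functions $g_{k,\eps}$ are pairwise incomparable, since $g_{k,\eps}(1)$ strictly decreases with $\eps$ and $g_{k,\eps}(3)$ strictly increases.
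\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stars}]
Multiply weights, gains, and sizes by $30$. The vertices of $A_d$ for $d\ge4$ and of $B_d$ for $d\ge1$ are regular, and (W1)--(W3) hold with $\theta=3$ in these units. By Lemma~\ref{lem:gain}, a smallest counterexample $G$ has only the following kinds of vertices.
\[
\begin{array}{c|ccccc}
&A_1&A_2&A_3&B_1&B_2\\\hline
\text{weight}&25&18&15&15&10\\
\text{gain}&5&7&3&15&5
\end{array}
\]

Suppose that $v\in A_1$, with neighbor $u$. Delete $v$ and increase $\ell(u)$ by one. The weight of $u$ drops by at most $5$, so the total drops by at most $30$. Adding $v$ to a valid set of the smaller graph gives a contradiction.

Suppose that $v\in B_1$. By~\eqref{eq:del}, its neighbor $u$ lies in $A_2$. Take $u,v$ and discard $N[u]$, of weight at most $51$. This contradicts~\eqref{eq:red}.

Suppose that $v\in B_2$. By~\eqref{eq:del}, its neighbors are some $x\in A_3$ and some $y\in A_3\cup B_2$. If $xy$ is an edge, take $v,x$ and discard $N[x]$, of weight at most $58$. Otherwise take $v$ and discard $N[v]$, at a net cost of at most $40-12$ if $y\in A_3$, and at most $35-9$ if $y\in B_2$. Again~\eqref{eq:red} fails.

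So $V(G)=A_2\cup A_3$. By~\eqref{eq:del}, a vertex of $A_3$ has at most one neighbor in $A_2$. No path on three vertices lies in $A_2$. Indeed, $G$ is not a triangle, so we could take such a path and discard it with its at most two neighbors, of total weight at most $90$.

It follows that each vertex of $A_2$ is within distance $3$ of at most four others, at most two through each neighbor. Greedily choose $Z\subseteq A_2$ with $|Z|\ge|A_2|/5$ whose vertices are pairwise at distance at least $4$.

We finish with a variant of the last step of the proof for stars in~\cite{JP}. Replace each vertex of $Z$ by an edge joining its neighbors. This gives a loopless multigraph $G^*$ of maximum degree at most $3$. Let $(V_1,V_2)$ be a maximum cut of $G^*$. As in Lov\'asz's argument~\cite{Lovasz}, each $G^*[V_i]$ has maximum degree at most $1$.

By the distance condition, each component of $G^*[V_i]$ has at most one neighbor in $Z$. A vertex of $Z$ with both neighbors in $V_i$ subdivides an edge of $G^*[V_i]$. Hence every component of $G[V_i\cup Z]$ is a path on at most three vertices. The larger of the two sets $V_i\cup Z$ has at least
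\[
\frac{|V(G)|+|Z|}2\ge\frac12|A_3|+\frac35|A_2|
\]
vertices. This is the required bound, a contradiction.
\end{proof}

\end{document}
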